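\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{url}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{example}[theorem]{\indent\sc Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\ddbar}{\partial\bar{\partial}}

\begin{document}

\title[A short proof of Hosono's coherence theorem]
{A short proof of Hosono's coherence theorem for singular Hermitian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hosono proved that the locally square integrable holomorphic sections of a
vector bundle form a coherent sheaf when the singular Hermitian metric is
induced by global sections. We prove this without computing the metric, by
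showing that integrability can be tested in finitely many quotients of rank
one. The same argument applies to quotients of a direct sum of positively
curved singular Hermitian line bundles. We also give a short proof of Hosono's
splitting theorem, after adding a hypothesis without which it fails.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to simplify the proofs of the main results of Hosono's
paper \cite{Hos} on {\it singular Hermitian metrics} on vector bundles.
Let $E$ be a holomorphic vector bundle of rank $r$ on a complex manifold $X$.
To a singular Hermitian metric $h$ on $E$, de Cataldo \cite{deC} attached the
sheaf $E(h)$ of holomorphic sections $s$ with $|s|_h^2\in L^1_{loc}$.
For a positively curved line bundle this sheaf is coherent by a theorem of
Nadel \cite{Nad}. The first main theorem of \cite{Hos} gives coherence in every
rank for metrics that come from sections.

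\begin{theorem}[{\cite[Theorem 1.1]{Hos}}]\label{main}
Suppose that $s_1,\ldots,s_N\in H^0(X,E)$ span the fibers of $E$ over a dense
Zariski open set. Give $X\times\C^N$ any smooth Hermitian metric $h_0$, and give
$E$ the quotient metric $h$ under the map $(x,a)\mapsto\sum_j a_js_j(x)$.
Then $E(h)$ is a coherent subsheaf of $\cO(E)$.
\end{theorem}

Hosono reduces this to Nadel's theorem by computing $h$. For Euclidean $h_0$,
he inverts the Gram matrix of the dual metric and expands its determinant and a
cofactor, which expresses $|s|_h^2$ as a ratio of sums of squared minors
\cite[Lemma 4.3]{Hos}. The shortest earlier proof that we know of is Wu's
version of this computation \cite[Section 3.2]{Wu}. It uses the least squares
formula for $h$, the adjugate matrix, a unitary change of frame and two
applications of the Cauchy--Binet formula. Another proof follows from Zou's
theorem on positively curved metrics whose determinant has analytic
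singularities \cite{Zou}. That theorem is a case of a conjecture of Inayama
\cite{Ina}, and it rests on resolution of singularities, Grauert's direct image
theorem and $L^2$ estimates for vector bundles.

Our proof needs no formula for $h$. Any $r-1$ independent sections among the
$s_j$ define a rank one quotient of $E$. We show that the norm of a vector is
comparable to the largest of its norms in these quotients. One inequality holds
because quotient maps do not increase norms. For the other, we expand the vector
in those $r$ sections whose determinant has the largest absolute value at the
given point. This choice need not vary continuously, since it is used only in a
pointwise estimate.

The linear forms that define these quotients, and the final appeal to Nadel's
theorem, are taken from \cite{Hos}. Wu \cite{Wu} develops that last step into a
general criterion. (For $r=1$, Theorem \ref{main} is itself Nadel's theorem for
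the weight $\log\sum|s_j|^2$.) Maximizing a determinant is the classical device
in the proof of Auerbach's lemma, and Cramer's rule is used in a related way in
the theory of integral closure of modules \cite{Gaf}.

In \cite{Hos} and \cite[Section 3.2]{Wu}, all the linear forms are measured
against the single weight of $\det h$, and the regularity of $h_0$ is used.
Here each quotient carries its own weight. As a result, the same proof allows
singular metrics on the source.

\begin{theorem}\label{singular}
Let $(L_j,h_j)$, $1\le j\le N$, be line bundles on $X$ with positively curved
singular Hermitian metrics. Let $\bigoplus L_j\to E$ be a holomorphic bundle map
that is surjective over a dense Zariski open set, and let $h$ be the quotient
of $\bigoplus h_j$. Then $E(h)$ is coherent.
\end{theorem}

The second main theorem of \cite{Hos} concerns extensions of vector bundles.
We prove it in the following form, in which $X$ need not be compact.

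\begin{theorem}\label{split}
Let $0\to L\to E\to E'\to0$ be an exact sequence of holomorphic vector bundles
on $X$, with $L$ of rank one, and let $f\in H^0(X,L^*)$. The following
conditions are equivalent.
\begin{enumerate}
\item $E$ has a negatively curved singular Hermitian metric $h$ such that
$|s|_h=|f(s)|$ for $s\in L$.
\item $f$ is the restriction to $L$ of some $F\in H^0(X,E^*)$.
\end{enumerate}
If they hold and $f$ has no zeros, then the sequence splits.
\end{theorem}

In \cite[Theorem 1.4]{Hos}, splitting is asserted for compact $X$ with no
condition on the zeros of $f$. That assertion is false
(Example \ref{counter}), but its application to elliptic curves is unaffected
(Example \ref{elliptic}). As in \cite[Proposition 5.2]{Hos}, we use a limit of
plurisubharmonic functions to show that a certain inner product is holomorphic.
We then take this inner product itself as $F$, so no \v{C}ech cocycles are
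needed. Splitting theorems for flat quotients of higher rank can be found in
\cite{HIM} and \cite{LS}.

Section \ref{prelim} recalls the definitions and Nadel's theorem.
Theorems \ref{main} and \ref{singular} are proved in Section \ref{sections},
and Theorem \ref{split} in Section \ref{extensions}. These two sections are
independent of each other.

\section{Singular Hermitian metrics and multiplier ideal sheaves}\label{prelim}

\subsection*{\indent Notation}
Hermitian forms are linear in the first variable. A dense Zariski open set is
the complement of a nowhere dense analytic set, so it has full measure.
We write $A\asymp B$ if $C^{-1}B\le A\le CB$ almost everywhere for some
constant $C>0$.

\begin{definition}[cf.\ {\cite[Section 3]{Hos}}]
A {\it singular Hermitian metric} $h$ on $E$ is a measurable family of
nonnegative Hermitian forms on the fibers, given up to a set of measure zero.
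It is {\it negatively curved} if, for each local holomorphic section $s$, the
function $|s|_h^2$ agrees almost everywhere with a plurisubharmonic function.
On a line bundle, $h$ is {\it positively curved} if locally $h=e^{-\psi}$ with
$\psi\not\equiv-\infty$ plurisubharmonic.
\end{definition}

If $\phi\colon(V,h_0)\to E$ is a bundle map that is surjective almost
everywhere, the {\it quotient metric} on $E$ is defined almost everywhere by
\[
|v|_h=\min\{|a|_{h_0}:\phi(a)=v\}.
\]

Besides the fact that kernels and cokernels of morphisms of coherent sheaves
are coherent, Section \ref{sections} uses only the following theorem about
scalar functions.

\begin{theorem}[{\cite{Nad}, \cite[Proposition 5.7]{Dem}}]\label{nadel}
Let $\varphi\not\equiv-\infty$ be plurisubharmonic on a domain in $\C^n$.
The holomorphic germs $g$ with $|g|^2e^{-\varphi}\in L^1_{loc}$ form a coherent
ideal sheaf $\cI(\varphi)$.
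\end{theorem}

\section{Coherence for metrics induced by global sections}\label{sections}

We first work in a single fiber. Let $s_1,\ldots,s_N$ be vectors that span
$\C^r$. For $v\in\C^r$ and $I=\{i_1<\cdots<i_{r-1}\}\subset\{1,\ldots,N\}$, put
\begin{gather*}
\|v\|=\min\Bigl\{\sum_j|a_j| : v=\sum_ja_js_j\Bigr\},\\
\xi_I(v)=\det(v,s_{i_1},\ldots,s_{i_{r-1}}),\qquad m_I=\max_j|\xi_I(s_j)|.
\end{gather*}
If $m_I\ne0$, then $|\xi_I(v)|/m_I$ is the quotient norm of $v$ in the line
$\C^r/\ker\xi_I$.

\begin{lemma}\label{key}
Let $M(v)$ be the maximum of $|\xi_I(v)|/m_I$ over all $I$ with $m_I\neq0$.
Then $M(v)\le\|v\|\le rM(v)$.
\end{lemma}

\begin{proof}
If $v=\sum a_js_j$, then $|\xi_I(v)|\le m_I\sum|a_j|$. This is the first
inequality.

Choose a set $J$ of $r$ indices that maximizes $|\det(s_k)_{k\in J}|$. These
$s_k$ form a basis, so we can write $v=\sum_{k\in J}a_ks_k$. For $k\in J$ and
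$I=J\setminus\{k\}$ we have $\xi_I(v)=a_k\xi_I(s_k)$, and
$|\xi_I(s_k)|=m_I\neq0$ by the choice of $J$. Hence $|a_k|\le M(v)$ for each
$k\in J$, which gives the second inequality.
\end{proof}

\begin{proof}[\indent\sc Proof of Theorem \ref{main}]
Coherence is local, so we may assume that $X$ is a ball, $E=X\times\C^r$ and
$|a|_{h_0}\asymp\sum|a_j|$. Then $|v|_h\asymp\|v\|$, and the forms $\xi_I$
depend holomorphically on the point. Discard the sets $I$ with $m_I\equiv0$.
For the others, $\varphi_I=\log m_I^2=\max_j\log|\xi_I(s_j)|^2$ is
plurisubharmonic and finite almost everywhere. Lemma \ref{key} gives
\begin{equation}\label{compare}
|v|_h^2\asymp\max_I|\xi_I(v)|^2e^{-\varphi_I}.
\end{equation}
Thus $E(h)$ is the kernel of the morphism
\[
(\xi_I)_I\colon\cO_X^{\oplus r}\longrightarrow\bigoplus_I\cO_X/\cI(\varphi_I).
\]
The target is coherent by Theorem \ref{nadel}, hence so is $E(h)$.
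\end{proof}

\begin{proof}[\indent\sc Proof of Theorem \ref{singular}]
Trivialize all the bundles on a ball. Write $h_j=e^{-\psi_j}$, and let $s_j$ be
the image in $E$ of the frame of $L_j$. At almost every point the vectors
$e^{\psi_j/2}s_j$ span $\C^r$, and the norm $\|\cdot\|$ formed from them
satisfies $|v|_h\le\|v\|\le\sqrt N|v|_h$. Apply Lemma \ref{key} to these
vectors. The rescaling multiplies each $\xi_I$ by a positive number, which
cancels in $|\xi_I(v)|/m_I$. So \eqref{compare} holds with the same holomorphic
forms $\xi_I$ and the same sets $I$ as before, but with
\[
\varphi_I=\max_j\bigl(\psi_j+\log|\xi_I(s_j)|^2\bigr).
\]
These weights are plurisubharmonic and finite almost everywhere, so $E(h)$ is
again the kernel of a morphism of coherent sheaves.
\end{proof}

\begin{example}
Take $s_1=(1,0)$ and $s_2=(z,w)$ on $X=\C^2$, as in \cite[Theorem 1.2]{Hos}.
The two linear forms are $-v_2$ and $wv_1-zv_2$, and both weights are
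$\log|w|^2$. Since $\cI(\log|w|^2)=w\cO_X$, we find $E(h)=\cO_X\oplus w\cO_X$.
\end{example}

\section{Negatively curved metrics on extensions of vector bundles}
\label{extensions}

\begin{proof}[\indent\sc Proof of Theorem \ref{split}]
If (2) holds, then $|v|_h=|F(v)|$ defines a metric as in (1).

Assume (1). We may suppose that $X$ is connected and that $f\not\equiv0$.
On $X_0=\{f\ne0\}$, let $e$ be the holomorphic section of $L$ with $f(e)=1$,
and put
\[
F(v)=\langle v,e\rangle_h .
\]
Since $|e|_h=1$, we have $|F(v)|\le|v|_h$. For a local holomorphic section $v$
of $E$, the right side is locally bounded, because its square is
plurisubharmonic.

Let $v$ be a holomorphic section on a ball in $X_0$ with coordinates
$z_1,\ldots,z_n$. For $c\in\C$ and $t>0$, the function
\[
t^{-1}\bigl(|e+tcv|_h^2-1\bigr)=2\operatorname{Re}(cF(v))+t|cv|_h^2
\]
is plurisubharmonic. Letting $t\to0$, we get
$i\ddbar\operatorname{Re}(cF(v))\ge0$ as currents. The choices $c=\pm1,\pm i$
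give $\ddbar F(v)=0$. This also applies to the section $z_1v$, so
\[
0=\ddbar\bigl(z_1F(v)\bigr)=dz_1\wedge\dbar F(v).
\]
Therefore $\dbar F(v)=0$, and $F$ agrees almost everywhere with a holomorphic
section of $E^*$ on $X_0$. By the bound $|F(v)|\le|v|_h$ and Riemann's
extension theorem, this section extends to $X$. It restricts to $f$ on $L$
because $F(e)=1$. This proves (2).

If $f$ has no zeros, then $v\mapsto F(v)e$ is a holomorphic retraction of $E$
onto $L$, so the sequence splits.
\end{proof}

\begin{example}\label{counter}
The condition on the zeros of $f$ cannot be dropped, even if $X$ is compact and
$h$ is positive definite almost everywhere. On $\mathbb{P}^1$, with homogeneous
coordinates $[z_0:z_1]$, consider the exact sequence
\[
0\longrightarrow\cO(-2)\longrightarrow\cO(-1)^{\oplus2}
\longrightarrow\cO\longrightarrow0
\]
with maps $s\mapsto(z_0s,z_1s)$ and $(a,b)\mapsto z_1a-z_0b$. It does not
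split, since $\cO(-1)$ has no nonzero global section. But the metric
\[
|(a,b)|_h^2=|z_0a|^2+|z_1a-z_0b|^2
\]
is negatively curved, is positive definite where $z_0\ne0$, and satisfies
condition (1) of Theorem \ref{split} with $f=z_0^2$. The argument in \cite{Hos}
breaks down here because its \v{C}ech cochain contains $f^{-1}$, which is only
meromorphic.
\end{example}

\begin{example}[{\cite[Corollary 1.5]{Hos}}]\label{elliptic}
Let $0\to\cO_C\to E\xrightarrow{p}\cO_C\to0$ be a nonsplit extension on an
elliptic curve $C$, let $e\in H^0(C,E)$ be the image of $1$, and let $h$ be
negatively curved. The subharmonic function $|e|_h^2$ is constant, and the
constant is zero by Theorem \ref{split}. Hence $|v|_h$ depends only on $p(v)$.
The squared norms of the local holomorphic lifts of $1$ therefore glue to a
subharmonic function on $C$, which is again constant. Thus $|v|_h=c\,|p(v)|$
for some constant $c\ge0$.
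\end{example}

\end{document}
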